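# The Quantum DLR Equations Characterize the KMS States of Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a state of a quantum spin system on $\mathbb Z^d$ is a KMS state if and only if it solves DLR equations with path boundary conditions, of the kind proposed by Affonso, Bissacot and Laca. The result holds for every short-range interaction, every dimension and every positive temperature. The boundary conditions carry complex weights of at most exponential growth, and no invariance in space or time is assumed. For stoquastic interactions, every periodic KMS state is described by a probability measure on paths. For transverse-field models this gives a bijection with the periodic path Gibbs measures. We also exhibit a pure phase that the boundary conditions of Israel and Simon cannot produce.

**Keywords:** KMS states, DLR equations, path boundary conditions, reflection positivity, stoquastic interactions, quantum statistical mechanics.

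## Introduction

> "… the much needed tools of quantum statistical mechanics which would be capable to serve some of the functions of the classical DLR-theory."
> **M. Fannes and R. F. Werner**, *Boundary Conditions for Quantum Lattice Systems*

Equilibrium in infinite volume has two standard definitions, both from the late 1960s. Haag, Hugenholtz and Winnink [HHW] proposed the KMS condition, which is a statement about the time evolution. Dobrushin [D1] and Lanford and Ruelle [LR] proposed the DLR equations, which are static: in every finite volume the state must be a mixture of Gibbs states with boundary conditions. Brascamp [Br] showed that the two agree for classical lattice gases. For quantum interactions, Araki and Ion [AI] and Araki [Ar3] found a substitute for the DLR equations that is equivalent to the KMS condition. It perturbs the unknown state by means of its own modular group, so it does not supply a list of boundary conditions known in advance.

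Israel [Is] and Simon [Si] suggested such a list, obtained by averaging the boundary interaction in a state of the exterior. Fannes and Werner [FW] showed that, in finite systems, the resulting Gibbs states do not account for all restrictions of equilibrium states. Their examples leave open whether a pure phase can be lost in the thermodynamic limit.

Random representations, such as that of Aizenman and Nachtergaele [AN], suggest that a boundary condition should be a path in imaginary time. For anharmonic crystals, DLR measures on paths are usually taken as the definition of equilibrium [AKKR]. For spin systems, Affonso, Bissacot and Laca [ABL] and Affonso [A, Chapter 5] constructed Gibbs functionals with path boundary conditions and proposed quantum DLR equations. The preliminary preprint [ABL] announces that DLR states are KMS states. The later thesis [A] asserts only that the two sets intersect, and asks for the dynamical meaning of path boundary conditions. Our main result identifies the two sets, with the DLR equations made precise in Definition 2.2.

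**Theorem A.** *For every short-range interaction on $\mathbb Z^d$ and every $0<\beta<\infty$, a state is a KMS state if and only if it is a quantum DLR state. The solution of the DLR equations is determined by the state.*

The difficult implication is from DLR to KMS. The reconstruction theorems of Klein and Landau [KL] and Birke and Fröhlich [BF] assume that the imaginary-time Green functions are invariant under time shifts. A path boundary condition breaks this invariance, and one has to prove that it is restored in the bulk.

Two direct approaches fail. Local observables need not be entire for the dynamics when $d\ge2$ [Bo]. And the Lieb–Robinson bound [LiR] suppresses the influence of a boundary at distance $r$ by about $e^{-r\log r}$, while the natural bound on the boundary weights is $e^{cr^{d-1}}$. We instead measure the failure of positivity in a box of radius $r$ by a number $\kappa_1(r)=O(r^d)$. We show that, up to a vanishing error, it grows by a fixed factor whenever the radius grows by $O(\sqrt r)$. It must therefore vanish.

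The weights in Theorem A are complex in general. The next result says when they come from a probability measure.

**Theorem B.** *For a periodic stoquastic interaction, the Green functions of diagonal observables in any periodic KMS state define a probability measure on spin trajectories. For periodic transverse-field interactions this is an affine bijection between periodic KMS states and periodic path Gibbs measures, and every periodic extremal KMS state is a thermodynamic limit with a path boundary condition.*

The first assertion applies to the ferromagnetic Heisenberg and XY models and to the toric code. It is false without periodicity. The second applies to the quantum Ising, Potts and clock models. Finally, static boundary conditions do not suffice.

**Theorem C.** *For every $d\geq2$ there is a translation-invariant nearest-neighbor interaction with two distinct pure phases $\omega^+$ and $\omega^-$, such that all Gibbs states with Israel–Simon boundary conditions converge to $\omega^-$.*

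Section 1 collects known results. Section 2 defines the DLR equations and shows that KMS states solve them. Section 3 proves the converse. Sections 4 and 5 prove Theorems B and C, and Section 6 lists what remains open.

## 1. Quantum Statistical Mechanics

### 1.1 Interactions

Let $E$ be a set with $q$ elements. For finite $\Lambda\subset\mathbb Z^d$, let $\mathfrak A_\Lambda$ be the algebra of matrices indexed by $E^\Lambda$, with matrix units $e_\Lambda(\sigma,\sigma')$. Let $\mathfrak A_{\rm loc}$ be the union of these algebras and $\mathfrak A$ its completion. We use the $\ell^\infty$ distance and write $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$.

Fix $R\ge1$ and let $\mathcal X$ be the family of nonempty sets of diameter at most $R$. A *short-range interaction* is a family of self-adjoint $\phi_X\in\mathfrak A_X$, $X\in\mathcal X$, with $\|\phi_X\|\le J$. It need not be translation invariant. Let $\partial\Lambda$ be the family of $X\in\mathcal X$ that meet both $\Lambda$ and $\Lambda^c$, and put
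$$H_\Lambda=\sum_{X\subset\Lambda}\phi_X,\qquad W_\Lambda=\sum_{X\in\partial\Lambda}\phi_X,\qquad Z_\Lambda=\operatorname{Tr}e^{-\beta H_\Lambda},$$
$$L_\Lambda A=[H_\Lambda,A],\qquad LA=\sum_X[\phi_X,A]\quad(A\in\mathfrak A_{\rm loc}).$$
Constants denoted by $c$ depend only on $d,q,R,J,\beta$. We have $|\partial\Lambda|\le c|\Lambda|$ and $Z_\Lambda\le e^{c|\Lambda|}$.

### 1.2 The KMS condition

The closure $i\bar L$ of $iL$ generates a strongly continuous group $\tau_t$ of automorphisms of $\mathfrak A$ [BR, Theorem 6.2.4]. A state $\omega$ is *KMS* if $\omega(B\tau_{i\beta}(A))=\omega(AB)$ for all $B$ and all entire $A$. We use three known facts. In the first two, $\varrho$ is a KMS state of an arbitrary strongly continuous dynamics $\alpha$.

**(K1)** [Ar1; BF, Section 2] The function $\varrho(\alpha_{z_1}(A_1)\cdots\alpha_{z_n}(A_n))$ extends continuously to $0\le\operatorname{Im}z_1\le\dots\le\operatorname{Im}z_n\le\beta$. It is analytic in the interior and bounded by $\prod_j\|A_j\|$. Its values at $z_j=it_j$ are the *Green functions* of $\varrho$.

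**(K2)** [BR, Section 5.4.1; Ar2] Adding a self-adjoint $P$ to the Hamiltonian gives a dynamics $\alpha^P$ with a KMS state $\varrho^P$, both norm continuous in $P$. For entire $P$ and $A$,
$$\alpha^P_{it}(A)=\Gamma_t\,\alpha_{it}(A)\,\Gamma_t^{-1},\qquad \varrho^P(A)=\frac{\varrho(A\Gamma_\beta)}{\varrho(\Gamma_\beta)},\qquad \varrho(\Gamma_\beta)\ge e^{-\beta\|P\|},$$
where $\Gamma_t=\sum_k(-1)^k\int_{0<s_1<\dots<s_k<t}\alpha_{is_1}(P)\cdots\alpha_{is_k}(P)\,ds$.

**(K3)** [AI; BR, Section 6.2.2] If $\omega$ is KMS for $\tau$ and $\Lambda$ is finite, then $\omega=\varrho^{W_\Lambda}$. Here $\varrho$ is the product of the Gibbs state of $H_\Lambda$ and a KMS state $\tilde\omega$ of the interaction restricted to $\Lambda^c$.

## 2. Path Boundary Conditions and the DLR Equations

### 2.1 The equations

Let $\mathcal S_\Lambda=\bigotimes_{t\in[0,\beta]}\mathfrak A_\Lambda$ be the algebraic tensor product, in which all but finitely many factors of an elementary tensor equal $1$. Put $\mathcal S=\bigcup_\Lambda\mathcal S_\Lambda$. The *letter* $A(t)$ is the tensor with $A$ in position $t$. A *word* is a product
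$$w=A_1(t_1)\cdots A_n(t_n),\qquad 0\le t_1\le\dots\le t_n\le\beta .$$
We write $\|w\|=\prod_j\|A_j\|$, and $\operatorname{supp}w$ for the union of the supports of the letters. For words in $\mathcal S_\Lambda$, define
$$Z_\Lambda(w)=\operatorname{Tr}\big(e^{-t_1H_\Lambda}A_1e^{-(t_2-t_1)H_\Lambda}\cdots A_ne^{-(\beta-t_n)H_\Lambda}\big),\tag{2.1}$$
and extend linearly. Hölder's inequality for Schatten norms gives $|Z_\Lambda(w)|\le Z_\Lambda\|w\|$.

**Definition 2.1.** A *path boundary condition* for $\Lambda$ is a finite sequence $\mathfrak p=(s_i,X_i,\sigma_i,\sigma_i')_{i\le k}$ with $0<s_1<\dots<s_k<\beta$, $X_i\in\partial\Lambda$ and $\sigma_i,\sigma_i'\in E^{X_i}$. We put
$$e^{\mathfrak p}_\Lambda=\prod_i\big[e_{X_i\cap\Lambda}(\sigma_i,\sigma_i')\big](s_i),\qquad Z^{\mathfrak p}_\Lambda(S)=Z_\Lambda(S\,e^{\mathfrak p}_\Lambda),$$
where the configurations are restricted to $X_i\cap\Lambda$.

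Let $d\mathfrak p$ be Lebesgue measure in the times and counting measure in the other data. The amplitude $\phi(\mathfrak p)=\prod_i(-\phi_{X_i}(\sigma_i,\sigma_i'))$ satisfies
$$\int|\phi(\mathfrak p)|\,d\mathfrak p\le e^{c|\partial\Lambda|}.\tag{2.2}$$

**Definition 2.2.** A linear functional $\mu$ on $\mathcal S$ *solves the DLR equations* if there are a constant $K$ and complex functions $m_\Lambda$ such that, for every finite $\Lambda$,
$$\mu(S)=\int Z_\Lambda^{\mathfrak p}(S)\,m_\Lambda(\mathfrak p)\,d\mathfrak p\quad(S\in\mathcal S_\Lambda),\qquad\int|m_\Lambda|\,d\mathfrak p\le K^{|\Lambda|}.\tag{2.3}$$
A state $\omega$ is a *quantum DLR state* if, for some solution $\mu$, we have $\omega(A)=\mu(A(0))$ for all local $A$.

**Remark 2.3.** When it is defined, $Z^{\mathfrak p}_\Lambda(\cdot)/Z^{\mathfrak p}_\Lambda(1)$ is the counterpart of the path Gibbs functional of [A]. Our formulation differs from [A] in three ways.

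1. We do not normalize, so no admissibility assumption is needed.
2. Diagonal boundary terms are recorded as jumps with $\sigma_i=\sigma_i'$. Expanding the exponential of the diagonal boundary energy writes the densities of [A] as mixtures of ours.
3. The equation $\mu=\mu(\mu_\Lambda^{(\cdot)})$ of [A] presupposes a lift of the state to paths. We make the lift explicit and require a growth bound of Ruelle's type [Ru]. The bound is automatic for the path Gibbs measures of Section 4.2.

For $S\in\mathcal S_\Lambda$ put
$$|S|_\Lambda=Z_\Lambda^{-1}\operatorname*{ess\,sup}_{\mathfrak p}|Z_\Lambda^{\mathfrak p}(S)|.$$
We call a linear functional *$\lambda$-regular* if
$$|\mu(S)|\le e^{\lambda|\Lambda|}|S|_\Lambda\qquad\text{for all finite }\Lambda\text{ and }S\in\mathcal S_\Lambda .\tag{2.4}$$
Every solution of (2.3) is $\lambda$-regular for large $\lambda$. This is all that the proof of the KMS condition uses.

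**Lemma 2.4.** *Let $\mu$ be $\lambda$-regular. Then:*

1. *$|\mu(w)|\le e^{\lambda|\operatorname{supp}w|}\|w\|$ for every word $w$.*
2. *$\mu(S\,A(\beta))=\mu(A(0)\,S)$.*
3. *As the time of a letter varies between the times of its neighbors,*
$$\frac{d}{dt}\mu(\cdots A(t)\cdots)=-\mu(\cdots(LA)(t)\cdots).\tag{2.5}$$

*Proof.* The first two items follow from $|w|_\Lambda\le\|w\|$ and the cyclicity of the trace. For the third, let $w(t)$ be the word and $w'(t)$ the same word with $-LA$ in place of $A$. Take $\Lambda$ containing all the letters, so large that no set of $\partial\Lambda$ meets the support of $A$ or $LA$. These two operators then commute with the matrix units of $\mathfrak p$, so nothing jumps when $t$ crosses a time $s_i$. Differentiating (2.1) gives
$$|w(t+h)-w(t)-hw'(t)|_\Lambda=O(h^2),$$
and (2.4) finishes the proof. ∎

### 2.2 KMS states solve the equations

For a KMS state $\varrho$, let $\mu_\varrho(w)$ be the Green function with the operators and times of the word $w$.

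**Proposition 2.5.** *If $\omega$ is a KMS state, then $\mu_\omega$ solves the DLR equations, with*
$$Z_\Lambda\int|m_\Lambda|\,d\mathfrak p\le e^{c|\partial\Lambda|}.\tag{2.6}$$

*Proof.* Suppose first that $P$ and the letters of $w$ are entire. Insert the series for $\Gamma_{t_j}^{-1}\Gamma_{t_{j+1}}$ in the formulas of (K2). This gives
$$\mu_{\varrho^P}(w)=\frac1{\mathcal Z}\sum_k(-1)^k\int_{0<s_1<\dots<s_k<\beta}\mu_\varrho\big(w\,P(s_1)\cdots P(s_k)\big)\,ds,\qquad\mathcal Z\ge e^{-\beta\|P\|}.$$
The identity extends to arbitrary $P=P^*$ and arbitrary letters by norm approximation. The right side converges by (K1). On the left, the real-time correlations converge and their analytic extensions are uniformly bounded, so the Green functions converge as well.

Take $\varrho$ from (K3) and $P=W_\Lambda$, and expand each $\phi_X$ in matrix units. The Green functions of $\varrho$ factorize between $\Lambda$ and $\Lambda^c$. We obtain (2.3) with
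$$m_\Lambda(\mathfrak p)=\frac{\phi(\mathfrak p)\,\mu_{\tilde\omega}(e^{\mathfrak p}_{\Lambda^c})}{\mathcal Z\,Z_\Lambda}.$$
Since $|\mu_{\tilde\omega}(e^{\mathfrak p}_{\Lambda^c})|\le1$, the bound (2.6) follows from (2.2). It implies the bound in (2.3) because $Z_\Lambda\ge e^{-c|\Lambda|}$. ∎

## 3. From the DLR Equations to the KMS Condition

### 3.1 A cluster expansion for short times

The first lemma is a standard expansion by Möbius inversion. What matters for us is the second term of the minimum in (3.1), which can be small even when $\Delta$ is large.

**Lemma 3.1.** *For every $a>0$ there is $\varepsilon>0$ with the following property. Let $\Lambda$ be finite. For $X\in\mathcal X$ with $X\subset\Lambda$, let $\psi_X^1,\dots,\psi_X^n\in\mathfrak A_X$ satisfy $\sum_j\|\psi_X^j\|\le\varepsilon$. For a family $\mathcal C$ of such sets, put*
$$\mathcal E_{\mathcal C}=\prod_{j=1}^n\exp\Big(\sum_{X\in\mathcal C}[\psi^j_X,\cdot\,]\Big),$$
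*and write $\mathcal E$ for the map of the full family. Let $N\subset\mathbb Z^d$ be such that $\mathcal E_{\mathcal C}=\mathrm{id}$ whenever no member of $\mathcal C$ meets $N$.*

*Then for $A\in\mathfrak A_\Delta$ there is a finite decomposition $\mathcal EA=\sum_YA_Y$ with $A_Y\in\mathfrak A_{\Delta\cup Y}$, in which every point of $Y$ lies within distance $R|Y|$ of $\Delta$, and*
$$\sum_Ye^{a|Y|}\|A_Y\|\le\|A\|\exp\min\Big\{|\Delta|,\ \sum_{y\in N}e^{-\operatorname{dist}(y,\Delta)}\Big\}.\tag{3.1}$$

*Proof.* Put $\mathcal M_{\mathcal C}=\sum_{\mathcal C'\subset\mathcal C}(-1)^{|\mathcal C\setminus\mathcal C'|}\mathcal E_{\mathcal C'}$, so that $\mathcal E=\sum_{\mathcal C}\mathcal M_{\mathcal C}$. The map $\mathcal M_{\mathcal C}$ collects the terms of the power series in which exactly the sets of $\mathcal C$ occur. Hence $\|\mathcal M_{\mathcal C}\|\le(e^{2\varepsilon}-1)^{|\mathcal C|}$.

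Call two sets adjacent if they intersect. Then $\mathcal M_{\mathcal C}$ is the product of the commuting maps of the connected components of $\mathcal C$. The map of a component that misses $N$ is zero. The map of a component that misses $\Delta$ annihilates $A$. So only families whose components all meet both $N$ and $\Delta$ contribute. Let $A_Y$ be the sum of $\mathcal M_{\mathcal C}A$ over those families with union $Y$. The statements about supports follow.

There are at most $c^k$ connected families of $k$ sets that cover a given site $y$. For small $\varepsilon$, therefore,
$$\sum_{\mathcal C\text{ connected, covering }y}(e^{2\varepsilon}-1)^{|\mathcal C|}\,e^{a(R+1)^d|\mathcal C|}\,e^{R|\mathcal C|}\le1 .$$
The left side of (3.1) is at most $\|A\|e^{\Sigma}$, where $\Sigma$ is the sum of $(e^{2\varepsilon}-1)^{|\mathcal C|}e^{a(R+1)^d|\mathcal C|}$ over connected families meeting $N$ and $\Delta$. Summing over a covered site of $\Delta$ gives $\Sigma\le|\Delta|$. Summing over a covered site $y\in N$, for which $R|\mathcal C|\ge\operatorname{dist}(y,\Delta)$, gives the other bound. ∎

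For the rest of this section, $\mu$ is $\lambda$-regular with $\lambda\ge3$. We take $a=\lambda+2\log q+1$ and the corresponding $\varepsilon$. We fix $\delta=\beta/M$, where the integer $M\ge2$ is so large that $4J\delta\le\varepsilon$.

A *kick* is a letter whose operator is a unitary on a single site. Let $A(t)$ be a letter of a word $w$. Choose a position in $w$, at a time $s$ with $|s-t|\le\delta$, that is separated from $A(t)$ only by kicks. Carry $A$ to that position by two rules:

- When the time changes from $u$ to $u'$, apply $e^{(u'-u)L_{\Lambda_n}}$.
- When a kick $U$ is passed, conjugate according to $AU=U(U^*AU)$ or $UA=(UAU^*)U$.

Call the resulting operator $\mathcal V_nA$ and the resulting word $w_n$. Collecting the conjugations on the left gives
$$\mathcal V_n=\mathcal U\prod_j\exp\Big(u_j\sum_{X\subset\Lambda_n}[\phi_X^j,\cdot\,]\Big),\qquad\sum_ju_j=s-t,\quad\sum_j|u_j|\le\delta .\tag{3.2}$$
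Here $\mathcal U$ is conjugation by a product of one-site unitaries, so it preserves norms and supports. Each $\phi_X^j\in\mathfrak A_X$ is such a conjugate of $\phi_X$, and it equals $\phi_X$ if no kick acts in $X$.

**Lemma 3.2.** *Let $w'$ be the word $w$ without the letter $A(t)$. Then*
$$|\mu(w)-\mu(w_n)|\le\epsilon_n(A)\,e^{\lambda|\operatorname{supp}w'|}\|w'\|,\qquad\text{where }\epsilon_n(A)\to0\text{ as }n\to\infty .$$

*Proof.* Let $A\in\mathfrak A_{\Lambda_r}$ and $n>r$, and let $A_u$ be the operator carried to the intermediate time $u$. Passing a kick does not change the value of $\mu$. Between kicks, (2.5) gives
$$\frac d{du}\mu(\cdots A_u(u)\cdots)=-\sum_{X\in\partial\Lambda_n}\mu\big(\cdots[\phi_X,A_u](u)\cdots\big).$$
Expand $A_u$ by Lemma 3.1 with $N=\mathbb Z^d$. Only terms with $R|Y|\ge n-r-R$ contribute to the commutator. Lemma 2.4(1) and $a\ge\lambda+1$ give the claim, with $\epsilon_n(A)=C_A|\partial\Lambda_n|e^{-n/R}$. ∎

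### 3.2 Reflection positivity

Let $\Theta$ be the antilinear anti-automorphism of $\mathcal S$ defined by $\Theta(A(t))=A^*(\beta-t)$. We now show that positivity at time zero propagates. The idea of propagating positivity by analyticity goes back to Glaser [Gl].

**Proposition 3.3.**

1. *A regular functional is determined by its values on the letters $A(0)$.*
2. *If $\omega(A)=\mu(A(0))$ is a state, then for every local $B$ and every word $w$,*
$$|\mu(B(0)\,w)|\le\|B\|\,e^{\lambda|\operatorname{supp}w|}\|w\|.\tag{3.3}$$

The point of (3.3) is that the support of $B$ does not appear.

*Proof.* Any finite set of times is contained in a set $0=t_0<\dots<t_k$ with gaps at most $\delta$. On words $A_0(t_0)\cdots A_k(t_k)$, let $\Pi_n$ be the linear map that carries the last letter to $t_{k-1}$. By Lemma 3.2, $\mu(S)=\lim_n\mu(\Pi_nS)$. Induction on $k$ proves the first item.

For the second, we claim that $\mu(S\,\Theta S)\ge0$ whenever $t_k\le\beta/2$. If $k=0$, then $S=B(0)$ and $\mu(S\,\Theta S)=\omega(B^*B)\geq0$ by Lemma 2.4(2).

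For $k\ge1$, note that $\Theta\Pi_nS$ is obtained from $\Theta S$ by carrying the letter at $\beta-t_k$ to $\beta-t_{k-1}$. Apply Lemma 3.2 to the two letters in turn. In the second application the rest of the word depends on $n$. By Lemma 3.1 it is a sum of words $w'$ for which $\sum e^{\lambda|\operatorname{supp}w'|}\|w'\|$ is bounded in $n$. Thus
$$\mu(S\,\Theta S)=\lim_n\mu(\Pi_nS\;\Theta\Pi_nS),$$
and the claim follows by induction.

Write $w=w_1\,\Theta w_2$, where $w_1$ and $w_2$ have times in $[0,\beta/2]$. The Cauchy–Schwarz inequality and Lemma 2.4(2) give
$$|\mu(B(0)w)|^2\le\mu\big((B^*B)(0)\,w_1\Theta w_1\big)\,\mu(w_2\Theta w_2)\le\|B\|^2\mu(w_1\Theta w_1)\,\mu(w_2\Theta w_2).$$
The last step is the claim for $S=C(0)w_1$, where $C^*C=\|B\|^2-B^*B$. Lemma 2.4(1) now gives (3.3). ∎

### 3.3 The growth estimate

Assume from now on that $\omega(A)=\mu(A(0))$ is a state. We call $\{0,\delta,2\delta,\dots,\beta\}$ the *grid*.

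**Definition 3.4.** A *test of radius $r$* is a word in which each letter is designated as a kick or as a *slice*. Kicks may act anywhere. Slices are contractions in $\mathfrak A_{\Lambda_r}$, and at most one slice has its time off the grid. If none has, the word is a *grid test*. The *value* of a test is
$$v(w)=\log|\mu(w)|-\lambda\cdot\#\{\text{kicks of }w\}.$$
Let $\kappa_1(r)$ be the supremum of the values of tests of radius $r$, and $\kappa_0(r)$ the supremum over grid tests.

Both functions are nondecreasing, and Lemma 2.4(1) gives
$$0\le\kappa_0(r)\le\kappa_1(r)\le\lambda|\Lambda_r|.\tag{3.4}$$
We may always assume that there is exactly one slice at each grid time. Indeed, identities can be inserted, and slices at the same time can be multiplied after conjugating by the kicks between them.

We will use the following **splitting rule**. Suppose one slice of a test is replaced by an operator $\sum_YB_Y$, with $B_Y\in\mathfrak A_{\Lambda_r\cup Y}$ and $\sum_Ye^{a|Y|}\|B_Y\|\le e^b$. Call the new word $\tilde w$, and define $v(\tilde w)$ by the same formula. Then this operator can be replaced by one slice and some kicks outside $\Lambda_r$, all at the same time, so that the resulting test has value at least $v(\tilde w)-b$.

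To see this, take at each site the $q^2$ Weyl unitaries, which are orthonormal for the normalized trace. Expand $B_Y$ in their products over $Y\setminus\Lambda_r$. There are at most $q^{2|Y|}$ terms. Each has at most $|Y|$ kicks and a coefficient in $\mathfrak A_{\Lambda_r}$ of norm at most $\|B_Y\|$. The rule follows from the triangle inequality and $q^2e^\lambda\le e^a$.

**Lemma 3.5.** *Let $w$ be a test of radius $r$ with $k$ kicks in $\Lambda_r$. There is a test $w'$ of radius $r$ with no kicks in $\Lambda_r$, with the same off-grid slice if there is one, and with $v(w')\ge v(w)+k$.*

*Proof.* We may assume $\mu(w)\ne0$. Take a kick in $\Lambda_r$. In at least one direction along the word, the first slice encountered is a grid slice, and its time differs by at most $\delta$. Carry the kick there and multiply it into that slice. By Lemma 3.2, $|\mu(w_n)|\ge|\mu(w)|/2$ for large $n$.

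Lemma 3.1 with $|\Delta|=1$ allows us to use the splitting rule with $b=1$. One kick in $\Lambda_r$ has disappeared, all new kicks are outside $\Lambda_r$, and the value has increased by at least $\lambda-1-\log2\ge1$. Repeat this $k$ times. ∎

For integers $r\ge1$ put
$$r^+=r+\lceil\sqrt r\,\rceil,\qquad\eta(r)=\sup_{\ell\ge r}\ \sum_{y\notin\Lambda_{\ell^+}}e^{-\operatorname{dist}(y,\Lambda_\ell)}.$$
The function $\eta$ is positive, nonincreasing and tends to zero.

**Lemma 3.6.** *Let $w$ be a test of radius $r^+$ with $k$ kicks in $\Lambda_{r^+}$. Let $A(t)$ be a slice with $A\in\mathfrak A_{\Lambda_r}$ and $0<t<\beta$, and suppose that all other slices are on the grid. Let $t_-<t<t_+$ be the times of the two neighboring slices.*

*For $s\in[t_-,t_+]$, let $V(s)$ be the supremum of the values of the tests obtained by deleting $A(t)$ and inserting, at time $s$, one slice in $\mathfrak A_{\Lambda_{r^+}}$ and any kicks. Then there is an entire function $f$ with $\log|f(t)|=v(w)$ and*
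$$\log|f(s+iy)|\le V(s)+k+\eta(r)\qquad(t_-\le s\le t_+,\ |y|\le\delta).$$

*Proof.* Write $L^+=L_{\Lambda_{r^+}}$. Let $w^z$ be the word $w$ with $A$ replaced by $e^{(t-z)L^+}A$, still at time $t$. Put $f(z)=e^{-\lambda\#\{\text{kicks of }w\}}\mu(w^z)$.

For $z=s+iy$, carry this letter from $t$ to $s$. With the notation of (3.2),
$$\mathcal V_n\,e^{(t-z)L^+}=\mathcal U\,e^{-iyL^+}\mathcal E,\qquad\mathcal E=e^{iyL^+}\prod_j\exp\Big(u_j\sum_{X\subset\Lambda_n}[\phi_X^j,\cdot\,]\Big)\,e^{(t-z)L^+}.$$
The map $\mathcal E$ has the form required in Lemma 3.1, because $|y|+\sum_j|u_j|+|t-z|\le4\delta$.

Let $N$ consist of the sites of the kicks and all sites outside $\Lambda_{r^+}$. If no member of $\mathcal C$ meets $N$, then all factors of $\mathcal E_{\mathcal C}$ are exponentials of the same derivation. Their coefficients add up to $iy+(s-t)+(t-z)=0$, so $\mathcal E_{\mathcal C}=\mathrm{id}$. Lemma 3.1 with $\Delta=\Lambda_r$ gives
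$$\mathcal EA=\sum_YA_Y,\qquad\sum_Ye^{a|Y|}\|A_Y\|\le e^{k+\eta(r)}.$$
The map $\mathcal Ue^{-iyL^+}$ is an isometry that preserves each $\mathfrak A_{\Lambda_{r^+}\cup Y}$. Apply the splitting rule with radius $r^+$, and let $n\to\infty$ using Lemma 3.2. ∎

**Proposition 3.7.** *$\kappa_1(r)=0$ for every $r$.*

*Proof.* Put $r_0=r$, $r_{i+1}=r_i^+$ and $\eta=\eta(r)$.

*Step 1: removing the off-grid slice.* We show that
$$\kappa_1(r)\le\tfrac12\kappa_1(r_1)+\tfrac12\kappa_0(r_1)+\eta .\tag{3.5}$$
Grid tests clearly obey this bound. Take a test of radius $r$ with an off-grid slice $A(t)$. Lemma 3.5, with radius $r_1$, removes all kicks from $\Lambda_{r_1}$ without decreasing the value or changing $A(t)$. Now apply Lemma 3.6 with $k=0$.

On the rectangle $[t_-,t_+]\times[-\delta,\delta]$ we have $\log|f|\le\kappa_1(r_1)+\eta$. On its vertical sides we have $\log|f|\le\kappa_0(r_1)+\eta$, since $t_\pm$ are grid times. The rectangle lies inside the square of the same height centered at $t$. Hence its horizontal sides have harmonic measure at most $1/2$ from $t$. As $\log|f|$ is subharmonic, (3.5) follows.

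*Step 2: moving the grid slices to time zero.* Put $\bar\kappa=\kappa_1(r_M)$. We show that
$$\kappa_0(r)\le(1-8^{-M})\,\bar\kappa+\eta .\tag{3.6}$$
Let $w_0$ be a grid test of radius $r$ with finite value. We construct grid tests $w_i$ of radius $r_i$, for $i\le M-1$, whose slices at $\beta-\delta,\dots,\beta-i\delta$ are identities. Write $D_i=\bar\kappa-v(w_i)\geq0$.

Given $w_i$ with $i\le M-2$, let $k$ be its number of kicks in $\Lambda_{r_{i+1}}$. Lemma 3.5 gives $v(w_i)+k\le\bar\kappa$, that is, $k\le D_i$. Apply Lemma 3.6 to $w_i$ itself, with the slice at $t=\beta-(i+1)\delta$. The rectangle is now a square centered at $t$, and its left side has harmonic measure $1/4$. Therefore
$$\bar\kappa-D_i\le\tfrac14V(t-\delta)+\tfrac34\bar\kappa+D_i+\eta,$$
so that $\bar\kappa-V(t-\delta)\le8D_i+4\eta$. Among the tests that define $V(t-\delta)$ we can thus choose $w_{i+1}$ with
$$D_{i+1}+\eta\le8(D_i+\eta).$$

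The test $w_{M-1}$ has nontrivial slices only at $0$ and $\beta$. By Lemma 2.4(2) they combine into one contraction $B(0)$ standing to the left of all kicks. Then (3.3) gives $v(w_{M-1})\le0$. Hence $\bar\kappa\le D_{M-1}\le8^M(D_0+\eta)$, which proves (3.6).

*Step 3: iteration.* Combine (3.5) with (3.6) at radius $r_1$. With $\theta=1-\frac128^{-M}$ we obtain
$$\kappa_1(r)\le\theta\,\kappa_1(r_{M+1})+2\eta(r).$$
Since $\eta$ is nonincreasing, $n$ iterations give
$$\kappa_1(r)\le\theta^n\kappa_1(r_{n(M+1)})+\frac{2\eta(r)}{1-\theta}.$$
We have $\sqrt{r_{i+1}}\le\sqrt{r_i}+1$. By (3.4), the first term is therefore $O(\theta^nn^{2d})$ and tends to zero. So $\kappa_1(r)\le2\eta(r)/(1-\theta)$. A nonnegative nondecreasing function that tends to zero vanishes identically. ∎

### 3.4 The equivalence

**Theorem 3.8.** *Let $\mu$ be a regular functional such that $\omega(A)=\mu(A(0))$ is a state. Then $\omega$ is a KMS state and $\mu=\mu_\omega$.*

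*Proof.* For local contractions $A$ and $B$, the word $B(0)A(t)$ is a test without kicks. By Proposition 3.7, the bilinear form $G_t(B,A)=\mu(B(0)A(t))$ is bounded by $\|A\|\|B\|$. It extends to $\mathfrak A\times\mathfrak A$, continuously in $t$ for fixed arguments. The integrated form of (2.5) extends to all $A$ in the domain of $\bar L$:
$$G_t(B,A)=G_0(B,A)-\int_0^tG_s(B,\bar LA)\,ds .$$
For entire $A$, iterating this identity gives
$$G_\beta(B,A)=G_0(B,e^{-\beta\bar L}A)=\omega(B\tau_{i\beta}(A)).$$
By Lemma 2.4(2), the left side equals $\omega(AB)$. So $\omega$ is KMS. Propositions 2.5 and 3.3(1) give $\mu=\mu_\omega$. ∎

Proposition 2.5 and Theorem 3.8 prove Theorem A.

## 4. Stoquastic Interactions

An interaction is *stoquastic* if the off-diagonal entries of every $\phi_X$ are real and nonpositive. An object is *periodic* if it is invariant under $\ell\mathbb Z^d$ for some $\ell\ge1$. In this section $\phi$ is stoquastic.

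### 4.1 Positivity of the path measure

The algebra $\mathcal S$ has two distinguished subalgebras. The first is $\mathfrak A(0)=\{A(0):A\in\mathfrak A_{\rm loc}\}$, with the operator norm. The second is the span $\mathcal D$ of the words with diagonal letters. Its elements are the cylinder functions of the spin trajectory, and we give it the supremum norm. For $S\in\mathcal S_\Lambda$ in either subalgebra,
$$|S|_\Lambda\le\|S\|.\tag{4.1}$$
For $\mathfrak A(0)$ this is Hölder's inequality. For $\mathcal D$, the matrices $e^{-tH_\Lambda}$ and the matrix units have nonnegative entries. Thus $Z_\Lambda^{\mathfrak p}$ is a positive functional on $\mathcal D\cap\mathcal S_\Lambda$, of mass at most $Z_\Lambda$.

**Lemma 4.1.** *There is $c_1$ such that, for disjoint finite sets $\Delta$ and $\Lambda'$,*
$$|ST|_{\Delta\cup\Lambda'}\le e^{c_1|\Delta|}\,|S|_\Delta\,|T|_{\Lambda'}\qquad(S\in\mathcal S_\Delta,\ T\in\mathcal S_{\Lambda'}).$$

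*Proof.* Put $\Lambda=\Delta\cup\Lambda'$. The Dyson expansion in the terms $\phi_X$, $X\subset\Lambda$, that meet both sets gives
$$Z_\Lambda^{\mathfrak p}(ST)=\int Z_\Delta^{\mathfrak p\cup\mathfrak q}(S)\,Z_{\Lambda'}^{\mathfrak p\cup\mathfrak q}(T)\,\phi(\mathfrak q)\,d\mathfrak q,$$
where each factor ignores the jumps that miss its volume. Now use (2.2) for $\Delta$, together with $Z_\Delta Z_{\Lambda'}\le e^{\beta J|\partial\Delta|}Z_\Lambda$. ∎

Fix $\lambda\ge\max(c_1,3)$ so large that solutions obeying (2.6) are $\lambda$-regular. Define the seminorm
$$\|S\|_*=\inf\Big\{\sum_ie^{\lambda|\Delta_i|}|S_i|_{\Delta_i}:\ S=\sum_iS_i,\ S_i\in\mathcal S_{\Delta_i}\Big\},$$
where the sums are finite. The functionals dominated by $\|\cdot\|_*$ are exactly the $\lambda$-regular ones. By Proposition 3.3(1) and the Hahn–Banach theorem, $\mathfrak A(0)$ is dense in $\mathcal S$ for this seminorm.

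The next lemma transfers positivity from one subalgebra to the other. Its proof is a form of the tangent functional argument for the pressure [Is].

**Lemma 4.2.** *Let $\phi$ be periodic, and let $\mu$ be a periodic solution of the DLR equations obeying (2.6). Suppose that $\mu$ is a state on one of the algebras $\mathfrak A(0)$ and $\mathcal D$. Let $G$ belong to the other one and be a $\|\cdot\|_*$-limit of self-adjoint elements of the first. Then $\mu(G)$ is real and $\mu(G)\le\|G\|$.*

*Proof.* Given $\epsilon>0$, choose a self-adjoint $F$ in the first algebra with
$$F=G+\sum_iS_i,\qquad\sum_ie^{\lambda|\Delta_i|}|S_i|_{\Delta_i}<\epsilon .$$
Take a cube that contains the supports of $F$ and $G$ and all the $\Delta_i$, and whose side is a common period of $\phi$ and $\mu$. Tile a large cube $\Lambda$ with $n$ translates of it. A subscript $x$ denotes the corresponding translate of an element.

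For $s>0$, expand $\prod_x(1+sF_x)$ by choosing in each factor either $1+sG_x$ or one of the $sS_{i,x}$. In each term, remove the factors $S_{i,x}$ one at a time by Lemma 4.1, and bound the remaining product by (4.1). This gives
$$\Big|\prod_x(1+sF_x)\Big|_\Lambda\le(1+s\|G\|+s\epsilon)^n .$$
If $s\|F\|<1$, the factors $1+sF_x$ are positive and commute. Jensen's inequality and (2.6) yield
$$e^{n\,\mu(\log(1+sF))}\le\mu\Big(\prod_x(1+sF_x)\Big)\le e^{c|\partial\Lambda|}(1+s\|G\|+s\epsilon)^n .$$
Let $n\to\infty$ and then $s\to0$. We get $\mu(F)\le\|G\|+\epsilon$. Since $\mu(F)$ is real and $|\mu(F)-\mu(G)|\le\epsilon$, the lemma follows. ∎

**Theorem 4.3.** *If $\phi$ is periodic and stoquastic and $\omega$ is a periodic KMS state, then $\mu_\omega$ is a state on $\mathcal D$. It therefore defines a probability measure on spin trajectories.*

*Proof.* We have $Z_\Lambda(\Theta S)=\overline{Z_\Lambda(S)}$, and $\Theta$ maps $e_\Lambda^{\mathfrak p}$ to the word of the reversed path. So $\Theta$ preserves $\|\cdot\|_*$. By cyclicity, $\|\Theta(B(0))-B^*(0)\|_*=0$. Density of $\mathfrak A(0)$ then gives $\mu_\omega(\Theta S)=\overline{\mu_\omega(S)}$ for all $S$.

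Let $G\in\mathcal D$, and choose $B_n(0)\to G$. The self-adjoint elements $\frac12(B_n+B_n^*)(0)$ converge to $\frac12(G+\Theta G)\in\mathcal D$. Lemma 4.2 gives $\operatorname{Re}\mu_\omega(G)\le\|G\|$. Thus $\mu_\omega$ has norm one on $\mathcal D$. Since $\mu_\omega(1)=1$, it is a state. Kolmogorov's theorem provides the measure. ∎

**Remark 4.4.** Periodicity of $\omega$ is needed. On $\mathbb Z^3$ take $\phi_{\{x,y\}}=-\sigma_x^{(1)}\sigma_y^{(1)}$ for nearest neighbors. This is the classical Ising model in the eigenbasis of $\sigma^{(1)}$. At low temperature, Dobrushin's interface measure [D2] gives a KMS state with $\omega(\sigma_x^{(1)}\sigma_y^{(1)})<0$ on an edge across the interface. Let $f$ and $g$ be the diagonal projections onto the values $++$ and $--$ of $(\sigma^{(3)}_x,\sigma^{(3)}_y)$. By (2.5),
$$\mu_\omega(f(0)g(t))=\tfrac t4\,\omega(\sigma_x^{(1)}\sigma_y^{(1)})+O(t^2),$$
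which is negative for small $t>0$.

### 4.2 Transverse-field interactions

We call $\phi$ a *transverse-field interaction* if $\phi_X$ is diagonal for $|X|\ge2$, and each $\phi_{\{x\}}$ is an irreducible matrix with nonpositive off-diagonal entries.

Let $\mathcal P$ be the space of right-continuous step functions $\xi:[0,\beta]\to E$ with $\xi(0)=\xi(\beta)$. By the Feynman–Kac formula, $Z_{\{x\}}(\cdot)$ is given on diagonal words by a finite positive measure $\pi_x$ on $\mathcal P$. A *path Gibbs measure* is a classical Gibbs measure on $\mathcal P^{\mathbb Z^d}$ [Ge] for the a priori measures $\pi_x$ and the bounded potentials $\int_0^\beta\phi_X(\xi(t))\,dt$, $|X|\ge2$. We write $\gamma_\Lambda$ for the kernels of this specification.

Given trajectories $\xi$, let $W_\Lambda^{\xi(t)}$ be $W_\Lambda$ with the exterior spins set to $\xi(t)$. Define $Z_\Lambda^\xi$ as in (2.1), using the time-ordered exponentials of $-(H_\Lambda+W_\Lambda^{\xi(t)})$. Put $\mu_\Lambda^\xi=Z_\Lambda^\xi(\cdot)/Z_\Lambda^\xi(1)$.

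The Feynman–Kac formula shows that $\mu_\Lambda^\xi=\gamma_\Lambda(\cdot\,|\,\xi)$ on diagonal words, and that $Z_\Lambda^\xi(1)\ge e^{-\beta J|\partial\Lambda|}Z_\Lambda$. Applied only to the spins of $\Lambda'\setminus\Lambda$, it gives the consistency relation
$$\mu_{\Lambda'}^\xi(S)=\int\mu_\Lambda^{\xi'}(S)\,\gamma_{\Lambda'}(d\xi'\,|\,\xi)\qquad(S\in\mathcal S_\Lambda,\ \Lambda\subset\Lambda').\tag{4.2}$$
The Dyson expansion writes $Z_\Lambda^\xi$ as the integral of $Z_\Lambda^{\mathfrak p}\,\phi(\mathfrak p)$ over the paths whose exterior spins agree with $\xi(s_i)$. Hence, for every path Gibbs measure $\nu$,
$$\mu^\nu(S)=\int\mu_\Lambda^\xi(S)\,\nu(d\xi)\qquad(S\in\mathcal S_\Lambda)$$
is a well-defined solution of the DLR equations. It obeys (2.6) and equals $\nu$ on $\mathcal D$. Put $\omega^\nu(A)=\mu^\nu(A(0))$.

**Lemma 4.5.** *For a transverse-field interaction, a regular functional that vanishes on $\mathcal D$ is zero. Consequently $\mathcal D$ is dense for $\|\cdot\|_*$.*

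*Proof.* By (2.5), the functional vanishes on words with distinct times whose letters are of the form $f$ or $Lf$, with $f$ diagonal. By continuity in the times, it also vanishes when times coincide. For $\sigma\ne\sigma'$ in $E$,
$$e_x(\sigma,\sigma)\,\big(Le_x(\sigma',\sigma')\big)=\phi_{\{x\}}(\sigma,\sigma')\,e_x(\sigma,\sigma').$$
By irreducibility, these operators generate $\mathfrak A_{\rm loc}$. So the functional is zero, and density follows from the Hahn–Banach theorem. ∎

**Theorem 4.6.** *Let $\phi$ be a transverse-field interaction.*

1. *If $\nu$ is a path Gibbs measure and $\omega^\nu$ is a state, then $\omega^\nu$ is KMS and $\nu$ is invariant under rotations of the time circle. If $\xi_n(\beta-t)=\xi_n(t)$ for almost every $t$, then every limit point of $A\mapsto\mu_{\Lambda_n}^{\xi_n}(A(0))$ is a KMS state.*
2. *If $\phi$ is periodic, then $\nu\mapsto\omega^\nu$ is an affine bijection from the periodic path Gibbs measures onto the periodic KMS states.*
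3. *If $\phi$ and $\nu$ are periodic and $\omega^\nu$ is an extremal KMS state, then for $\nu$-almost every $\xi$ we have $\mu_{\Lambda_n}^\xi(A(0))\to\omega^\nu(A)$ for all local $A$.*

*Proof.* (1) The first assertion follows from Theorem 3.8, since the Green functions of a KMS state are rotation invariant. For a symmetric $\xi_n$, the time-ordered exponential over $[0,\beta]$ has the form $TT^*$, so the time-zero functional is a state. By (4.2), $|\mu_{\Lambda_n}^{\xi_n}(S)|\le e^{c|\partial\Lambda|}|S|_\Lambda$ whenever $S\in\mathcal S_\Lambda$ and $\Lambda\subset\Lambda_n$. Every limit point therefore extends, along a subnet, to a regular functional, and Theorem 3.8 applies.

(2) Let $\nu$ be periodic, and let $A$ be a local matrix with real entries. By Lemma 4.5, $A(0)$ is a limit of elements of $\mathcal D$. Entrywise complex conjugation preserves $\|\cdot\|_*$, so these elements can be taken real, hence self-adjoint. Lemma 4.2 shows that $\omega^\nu(A)$ is real and at most $\|A\|$. For a general local $A$, with entrywise conjugate $\bar A$, it follows that
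$$\operatorname{Re}\omega^\nu(A)=\omega^\nu\big(\tfrac12(A+\bar A)\big)\le\|A\|.$$
So $\omega^\nu$ is a state, and it is KMS by (1). It determines $\nu$ by Proposition 3.3(1).

Conversely, let $\omega$ be a periodic KMS state. On diagonal words, each $Z_{\Lambda'}^{\mathfrak p}$ is a finite measure on $\mathcal P^{\Lambda'}$. This measure is invariant under $\gamma_\Lambda$ when $\operatorname{dist}(\Lambda,\Lambda'^c)>R$, because $\mathfrak p$ only changes the a priori measures of sites near the boundary. By (2.3), $\mu_\omega$ defines a complex measure on $\mathcal P^{\Lambda'}$ with the same invariance. By Theorem 4.3 it is a probability measure. These measures are consistent, so they define a periodic path Gibbs measure $\nu$. Lemma 4.5 gives $\mu^\nu=\mu_\omega$.

(3) Write $\omega=\omega^\nu$, and let $\nu=\int\nu'\,Q(d\nu')$ be the decomposition into extremal Gibbs measures [Ge, Chapter 7]. The measure $\hat\nu=\int\nu'\otimes\nu'\,Q(d\nu')$ is a periodic path Gibbs measure for two uncoupled copies of the system, which again form a transverse-field interaction. By (2), it corresponds to a KMS state $\hat\omega$ on $\mathfrak A\otimes\mathfrak A$, whose two marginals are $\omega$.

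For $B\ge0$, the positive functional $\hat\omega(\,\cdot\otimes B)$ satisfies the KMS condition and is dominated by $\|B\|\omega$. By extremality it is a multiple of $\omega$. Thus $\hat\omega=\omega\otimes\omega$, and injectivity in (2) gives $\hat\nu=\nu\otimes\nu$. So $Q$ is a point mass, and $\nu$ is tail trivial.

For $A\in\mathfrak A_\Lambda$, relation (4.2) says that $\mu_{\Lambda_n}^\xi(A(0))$ is the conditional expectation of the bounded function $\xi'\mapsto\mu_\Lambda^{\xi'}(A(0))$, given the trajectories outside $\Lambda_n$. The backward martingale theorem, applied to the countably many matrix units, concludes the proof. ∎

Theorems 4.3 and 4.6 prove Theorem B.

## 5. The Boundary Conditions of Israel and Simon

An Israel–Simon boundary condition for $\Lambda$ is a state $\varrho$ of the exterior algebra. Its Hamiltonian is
$$H_\Lambda^\varrho=H_\Lambda+(\mathrm{id}\otimes\varrho)(W_\Lambda).$$
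Averaging over $\varrho$ destroys entanglement across the boundary. We build a model in which only one of two phases relies on such entanglement.

*Proof of Theorem C.* Take $\beta=1$, and let $\beta_0$ exceed the critical coupling of the Ising model on $\mathbb Z^d$. Each site carries a spin with diagonal observable $s_x=\pm1$, and one qubit for each incident edge. Put $n_x=(1+s_x)/2$. For an edge $e=\{x,y\}$, let $P_e$ project its two qubits onto $(|00\rangle+|11\rangle)/\sqrt2$. Define the stoquastic interaction
$$\phi_e=-\beta_0s_xs_y+n_xn_y(h-gP_e),\qquad h=\log\frac{e^g+3}4,$$
where $g>0$ is so large that $h-g/2\ge4\beta_0$.

All these terms commute. For all values of the spins, $\frac14\exp(-n_xn_y(h-gP_e))$ is a density matrix on the two qubits of $e$. Given a law $\mathsf m$ for the spins, let $\omega_{\mathsf m}$ be the state that samples the spins from $\mathsf m$ and then gives each edge this density matrix, independently.

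Let $\mathsf m_\Lambda^\pm$ be the Ising measures at coupling $\beta_0$ with plus and minus boundary conditions, and let $\mathsf m^+\ne\mathsf m^-$ be their limits. Put $\omega^\pm=\omega_{\mathsf m^\pm}$. Consider the finite system made of the spins in $\Lambda$ and both qubits of every edge meeting $\Lambda$, with the exterior spins fixed to $\pm$. Its Gibbs state is $\omega_{\mathsf m_\Lambda^\pm}$, and its dynamics converges strongly to $\tau$. Hence $\omega^\pm$ are KMS states [BR, Proposition 5.3.25]. Tail triviality of $\mathsf m^\pm$ gives uniform clustering of $\omega^\pm$. So they are factor states, and therefore extremal [BR, Theorems 2.6.10 and 5.3.30].

Now take any state $\varrho$ of the exterior of $\Lambda$. For $e=\{x,y\}$ with $x\in\Lambda$ and $y\notin\Lambda$,
$$(\mathrm{id}\otimes\varrho)\phi_e=-\beta_0(2p-1)s_x+n_x(hp-gQ),$$
where $p=\varrho(n_y)$ and $Q=(\mathrm{id}\otimes\varrho)(n_yP_e)$. The matrix $Q$ is positive with trace $p/2$, so $Q\le p/2$. After tracing out the qubit of $e$ at $x$, the ratio of the weights of $s_x=+1$ and $s_x=-1$ is at most
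$$\exp\big(2\beta_0(2p-1)-p(h-g/2)\big)\le e^{-2\beta_0}.$$
The right side is the ratio produced by a minus spin at $y$.

Tracing out the interior edges leaves exactly the Ising weights. By the FKG inequality, the law of the spins in the Gibbs state of $H_\Lambda^\varrho$ is stochastically below $\mathsf m_\Lambda^-$. On the set $\Lambda^\circ$ of sites with no exterior neighbor, it is a mixture of Ising measures with boundary conditions, so it is stochastically above $\mathsf m_{\Lambda^\circ}^-$. It therefore converges to $\mathsf m^-$ along every sequence of volumes that exhausts $\mathbb Z^d$, whatever the states $\varrho$ are. Given the spins, the interior edges have the density matrices described above. The Gibbs states thus converge to $\omega^-$. ∎

In particular, $\omega^+$ is not in the closed convex hull of the Israel–Simon limits. By Theorem A it is nevertheless a quantum DLR state.

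## 6. Conclusions and Further Research

Path boundary conditions describe all equilibrium states of a short-range quantum spin system, and every state that solves (2.3) is an equilibrium state. Averaging the boundary interaction in an exterior state can miss a pure phase.

Three questions are not settled here. First, for transverse-field models we do not know whether the bijection of Theorem 4.6(2) extends to nonperiodic states. Remark 4.4 shows that positivity can fail for general stoquastic interactions.

Second, the proof of Proposition 3.7 needs the interaction between $\Lambda_r$ and the complement of a slightly larger box to tend to zero. For couplings $|x-y|^{-\alpha}$ with $d<\alpha\le2d$ this is false, and a new idea seems necessary.

Third, our constants deteriorate as $\beta\to\infty$, so the question of a DLR theory for ground states, raised in [A], is not answered.
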